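# A symmetry origin for the CP phase sum rule $\delta^q_{\rm KM}+\delta^l_{\rm KM}=0$

Claude

*Autonomous unpublished manuscript*

**Abstract**

In the original Kobayashi–Maskawa (KM) parameterization the quark CP phase is close to $\pi/2$, and neutrino data allow the lepton phase to be its negative. This sum rule has been obtained from spontaneous CP violation by selecting special Yukawa couplings. We construct a renormalizable model with an $O(2)$ family symmetry in which no such tuning is needed. On an open set of the most general allowed couplings, one vacuum phase fixes both KM phases exactly at tree level, and they are opposite whatever its value. The fermion masses and the six mixing angles remain free. The phase is $\pi/2$ unless a $Z_2$ symmetry is softly broken. We also prove that no texture zero model with independent couplings can enforce the sum rule, or an exactly right unitarity triangle. One-loop running changes the sum by at most about $0.2^\circ$. For a maximal phase, present mixing angles place the standard leptonic Dirac phase between $265^\circ$ and $274^\circ$.

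## Introduction

The standard model (SM) with massive neutrinos has one Dirac CP phase in the CKM matrix $V_q$ and another in the PMNS matrix $V_l$, and nothing in it connects the two. If CP is broken spontaneously [1], both may come from one vacuum phase. Several models realize this idea [2,3]. A common origin does not by itself give a fixed relation, however, because the observed phases also depend on the Yukawa couplings.

Pan, Sun, Ma and He [4] noticed that the data allow $\delta^q_{\rm KM}+\delta^l_{\rm KM}=0$ with $\delta^q_{\rm KM}\simeq\pi/2$. Following Refs. [5], they accommodated this in an invisible axion model. As they point out, special solutions for the Yukawa matrices have to be picked, and the value $\pi/2$ is an additional requirement. In this work we derive both statements from symmetry, while keeping the link between the axion and seesaw scales.

Two other approaches come close. Textures with fixed phases give a nearly right unitarity triangle [6], and all nine-link textures have recently been analyzed [7]. These results hold at leading order in small flavor parameters. We prove below that they can never be exact.

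The second approach is the closest to ours. Lu and Ding [8] showed that if a dihedral group and CP are broken to a different $Z_2\times CP$ in each fermion sector, the mixing matrices take the KM form. In their analysis the breaking pattern is an assumption, the phase is a multiple of $\pi/2$, and one angle is a rational multiple of $\pi$. We borrow the idea of one residual reflection per sector. In our model these reflections are present for any vacuum expectation values (VEVs), the angles are continuous, and the sum rule also holds for a non-maximal phase.

The KM parameterization [9] is

$$
V=\begin{pmatrix}
c_1&-s_1c_3&-s_1s_3\\
s_1c_2&c_1c_2c_3-s_2s_3e^{i\delta}&c_1c_2s_3+s_2c_3e^{i\delta}\\
s_1s_2&c_1s_2c_3+c_2s_3e^{i\delta}&c_1s_2s_3-c_2c_3e^{i\delta}
\end{pmatrix},\tag{1}
$$

with $\delta=\delta_{\rm KM}$, $s_j=\sin\theta_j$, $c_j=\cos\theta_j$ and $0<\theta_j<\pi/2$. In any phase convention [10],

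$$
\delta_{\rm KM}=\arg\left[-\frac{V_{11}\det V}{V_{12}V_{13}V_{21}V_{31}}\right].\tag{2}
$$

For quarks, $\delta^q_{\rm KM}$ equals $\pi-\alpha$ to within $0.05^\circ$, where $\alpha,\beta,\gamma$ are the angles of the unitarity triangle [10]. The measured $\beta$ and $\gamma$ [11] give $\delta^q_{\rm KM}=(89.0\pm2.8)^\circ$, and the UTfit analysis [12] gives $(87.6\pm1.4)^\circ$.

For leptons we use NuFit 7.0, in its ATM-IC23 variant [13]. For normal ordering (NO) it gives, in the Particle Data Group (PDG) convention,

$$
\sin^2\theta_{12}=0.3039,\qquad \sin^2\theta_{13}=0.0224,\qquad \sin^2\theta_{23}=0.480\ \ (3\sigma:\ 0.441,\,0.581).
$$

The $3\sigma$ range of $\delta^l_{\rm PDG}$ is $(117^\circ,406^\circ)$ for NO and $(209^\circ,346^\circ)$ for inverted ordering (IO). The sum rule is therefore still allowed.

## A model which enforces the sum rule

We use a universal seesaw [14]. The SM fermions $Q_L,L_L,u_R,d_R,e_R$ are accompanied by three generations of vector-like weak singlets $U,D,E,N$, with electric charges $2/3,-1/3,-1,0$. The three generations of every fermion form a vector plus a singlet of a family group $O(2)$. Its $SO(2)$ subgroup is anomaly free, and we gauge it.

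Besides one Higgs doublet $H$, there are the following SM-singlet scalars:

- three real $O(2)$ vectors $\varphi_f$, with $f=u,d,e$;
- three real $O(2)$ singlets $\sigma_f$;
- two complex $O(2)$ singlets $S_1$ and $S_2$.

We impose ordinary CP, so that all couplings are real, and the symmetries below. Fields not listed are neutral.

| Symmetry | Assignment |
|---|---|
| $U(1)$ | $+2$: $S_{1,2},U_L,D_L,u_R,d_R$; $\ +1$: $E_L,e_R$; $\ -1$: $L_L,E_R,N_L,N_R$ |
| $Z_2^u$ | odd: $\varphi_u,\sigma_u,u_R,N_L$ |
| $Z_2^d$ | odd: $\varphi_d,\sigma_d,d_R$ |
| $Z_2^e$ | odd: $\varphi_e,\sigma_e,e_R$ |
| $Z_2'$ | odd: $S_2,\varphi_d,\varphi_e$, and the $O(2)$-singlet components of $D_L,d_R,E_L,e_R$ |

No bare fermion mass is allowed, and the most general renormalizable Yukawa couplings are

$$
\begin{aligned}
-\mathcal L_Y={}&\bar Q_L\tilde Hh_uU_R+\bar Q_LHh_dD_R+\bar L_LHh_eE_R+\bar L_L\tilde Hh_\nu N_R
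+\sum_{f=u,d,e}\bar F_L\,(\mathcal M_fF_R+X_ff_R)\\
&+\bar N_LX_\nu N_R+\tfrac12S_1\left(\overline{N_R^c}\,k_RN_R+\overline{N_L^c}\,k_LN_L\right)+{\rm H.c.},
\end{aligned}\tag{3}
$$

where $F=U,D,E$ and

$$
\mathcal M_u=g_uS_1,\qquad \mathcal M_{d,e}=g_{d,e}\,{\rm diag}(S_1,S_1,S_2),\qquad
X_f=\begin{pmatrix}a_f\sigma_f\,\mathbf 1_2&b_f\varphi_f\\ b'_f\varphi_f^T&a'_f\sigma_f\end{pmatrix}.\tag{4}
$$

Each of $h_f,g_f,k_{L,R}$ is a real matrix of the form ${\rm diag}(x,x,x')$. The matrix $X_\nu$ has its own couplings, with $\varphi_\nu\equiv\varphi_u$ and $\sigma_\nu\equiv\sigma_u$.

We also add one electrically neutral color triplet $\Psi$, an $O(2)$ singlet with the coupling $S_1\bar\Psi_L\Psi_R$. It cannot mix with the other fermions. It turns the $U(1)$ into a Peccei–Quinn symmetry [15], whose breaking also sets the seesaw scale.

Now give the singlet scalars arbitrary nonzero VEVs far above the weak scale, denoted by the same letters. We make $S_1$ positive with the $U(1)$ and write $S_2=|S_2|e^{-i\delta_{sp}}$. Then $\mathcal M_f=M_fP_f^\dagger$, with $M_f$ real and diagonal and

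$$
P_u=1,\qquad P_d=P_e=P\equiv{\rm diag}(1,1,e^{i\delta_{sp}}).
$$

The right-handed states that stay light satisfy $F_R=-P_fB_ff_R$, where $B_f=M_f^{-1}X_f$ is real. Normalizing their kinetic terms gives the SM Yukawa matrices, with no expansion in $B_f$:

$$
Y_f=-P_fh_fB_f(1+B_f^TB_f)^{-1/2},\qquad
\mathcal H_f\equiv Y_fY_f^\dagger=P_fK_fP_f^\dagger,\qquad
K_f=h_fB_f(1+B_f^TB_f)^{-1}B_f^Th_f.\tag{5}
$$

Integrating out the neutral singlets gives

$$
m_\nu=-\langle H\rangle^2h_\nu W^{-1}h_\nu,\qquad W=k_RS_1-X_\nu^T(k_LS_1)^{-1}X_\nu.\tag{6}
$$

The matrices $K_u,K_d,K_e$ and $m_\nu$ are real and symmetric.

A real two-component vector is always left invariant by one reflection. Let $n=(0,0,1)^T$ and $p_f=\pm\varphi_f/|\varphi_f|$, and let $o_f$ complete the right-handed orthonormal frame $(o_f,p_f,n)$. Every factor in Eqs. (5) and (6) commutes with $R_f=1-2o_fo_f^T$. Hence $o_f$ is an eigenvector of $K_f$, or of $m_\nu$, and the other two eigenvectors are real combinations of $p_f$ and $n$.

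We work in the region of couplings where the masses in each sector are distinct, the mixings are nonzero, and the states $o_f$ are $u,d,e$ and $\nu_1$. For a charged fermion the last condition holds when $a_f$ is small, since the mass of $o_f$ vanishes with $a_f$. This region is open, and the next section shows that it is not empty.

Choosing the sign of $p_f$, we can write the diagonalizing matrix as

$$
O_f=(o_f,p_f,n)\,R_{23}(\vartheta_f),\qquad
R_{23}(\vartheta)=\begin{pmatrix}1&0&0\\0&\cos\vartheta&\sin\vartheta\\0&-\sin\vartheta&\cos\vartheta\end{pmatrix},\qquad 0<\vartheta_f<\frac\pi2.\tag{7}
$$

With $\chi_q$ the angle from $p_u$ to $p_d$, the CKM matrix is

$$
V_q=O_u^TPO_d=R_{23}(\vartheta_u)^T
\begin{pmatrix}\cos\chi_q&-\sin\chi_q&0\\ \sin\chi_q&\cos\chi_q&0\\0&0&e^{i\delta_{sp}}\end{pmatrix}R_{23}(\vartheta_d).\tag{8}
$$

This is Eq. (1) with $(\theta_1,\theta_2,\theta_3,\delta)$ replaced by $(\chi_q,\vartheta_u,\vartheta_d,\delta_{sp}+\pi)$. The bracket in Eq. (2) is therefore

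$$
-\frac{\cos\chi_q\,e^{i\delta_{sp}}}{\sin^4\chi_q\,\sin\vartheta_u\cos\vartheta_u\sin\vartheta_d\cos\vartheta_d}.
$$

The lepton matrix $V_l=O_e^TP^*O_\nu$ has the same form, with $(u,d)\to(e,\nu)$ and $\delta_{sp}\to-\delta_{sp}$. We conclude that

$$
e^{i\delta^q_{\rm KM}}=-{\rm sgn}(p_u\cdot p_d)\,e^{i\delta_{sp}},\qquad
e^{i\delta^l_{\rm KM}}=-{\rm sgn}(p_e\cdot p_\nu)\,e^{-i\delta_{sp}},\tag{9}
$$

and so

$$
\boxed{\ e^{i(\delta^q_{\rm KM}+\delta^l_{\rm KM})}=\eta\equiv{\rm sgn}\left[(p_u\cdot p_d)(p_e\cdot p_\nu)\right].\ }\tag{10}
$$

The sum vanishes modulo $\pi$ throughout the region. It vanishes modulo $2\pi$ on the open subset where $\eta=+1$. No relation among couplings and no expansion in masses or angles has been used.

Two discrete choices are not fixed by the symmetry. One is $\eta$, which changes sign under $(b_e,b'_e)\to-(b_e,b'_e)$. We will see that data select $\eta=+1$. The other is which generation is odd under $R_f$. Other choices give Eq. (10) for the phases of other Euler parameterizations.

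Equation (8) has the form $V_1+e^{i\delta_{sp}}V_2$ with $V_2$ of rank one, which is the structure selected by hand in Ref. [4]. Since there is only one Higgs doublet, the Higgs-mediated flavor changing currents that constrain that model are absent here, up to powers of the weak scale over the heavy masses.

## Vacuum alignment and maximal CP violation

The most general renormalizable potential, allowing a soft breaking of $Z_2'$, is

$$
\mathcal V=\mathcal V_0+\lambda_S\left[(S_1^*S_2)^2+{\rm H.c.}\right]-m_{12}^2\left[S_1^*S_2+{\rm H.c.}\right].\tag{11}
$$

Here $\mathcal V_0$ is built from $H^\dagger H$, $|S_i|^2$, $\sigma_f^2$, $\varphi_f^2$, $(\varphi_f\cdot\varphi_g)^2$ and $\sigma_d\sigma_e\,\varphi_d\cdot\varphi_e$, so it does not depend on $\delta_{sp}$. The phase-dependent part is

$$
4\lambda_S|S_1S_2|^2\cos^2\delta_{sp}-2m_{12}^2|S_1S_2|\cos\delta_{sp}.
$$

For $|m_{12}^2|<4\lambda_S|S_1S_2|$ its minimum is at

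$$
\cos\delta_{sp}=\frac{m_{12}^2}{4\lambda_S|S_1S_2|}.\tag{12}
$$

If $Z_2'$ is exact, then $\delta_{sp}=\pm\pi/2$ for every $\lambda_S>0$, as in other models with discrete vacuum phases [6]. Both KM phases are then maximal. The soft term moves them away from $\pm\pi/2$ together and leaves Eq. (10) intact.

We next show that the required vacuum is the global minimum on an open set of potentials. We set $H=0$, since its portal couplings only shift the singlet mass terms. The weak scale is tuned as in any invisible axion model.

Choose any unequal $\theta_1^q,\theta_1^l\in(0,\pi/2)$ and any $\delta_0\in(0,\pi)$. Define

$$
(\psi_u,\psi_d,\psi_e)=(0,\theta_1^q,\theta_1^l),\qquad z_f=\varphi_{f1}+i\varphi_{f2},
$$

and let $\kappa_u=\sin2(\psi_d-\psi_e)$, with $\kappa_d$ and $\kappa_e$ obtained cyclically. All $\kappa_f$ are nonzero, and $\sum_f\kappa_fe^{2i\psi_f}=0$ identically. The potential

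$$
\mathcal V_*=\sum_\phi(|\phi|^2-w^2)^2+\Big|\sum_f\kappa_fz_f^2\Big|^2
+\left[\varphi_d\cdot\varphi_e-\cos(\psi_d-\psi_e)\,\sigma_d\sigma_e\right]^2
+\left[{\rm Re}\,S_1^*S_2-w^2\cos\delta_0\right]^2,\tag{13}
$$

where $\phi$ runs over $\varphi_f,\sigma_f,S_i$, is of the form (11). It is non-negative, and it vanishes at $z_f=we^{i\psi_f}$, $\sigma_f=|S_i|=w$, $\delta_{sp}=\delta_0$.

At any zero of $\mathcal V_*$ the three numbers $\kappa_fz_f^2$ close into a non-degenerate triangle with given sides. This fixes the $z_f^2$ up to $O(2)$. The third term fixes one relative sign. The remaining signs are related by $Z_2^f$, a rotation by $\pi$, CP and $(\varphi_d,\varphi_e)\to-(\varphi_d,\varphi_e)$. All of these are symmetries of Eq. (11), and all preserve $\eta$. The zeros thus form a single orbit of the symmetry group of the potential.

There are 13 real singlet fields. At a zero, the eight moduli, the two components of $\sum_f\kappa_fz_f^2$ and ${\rm Re}\,S_1^*S_2$ have independent gradients, because the triangle is non-degenerate and $\sin\delta_0\ne0$. The Hessian therefore has rank 11, and its only flat directions are those of $SO(2)\times U(1)$.

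The quartic part of $\mathcal V_*$ is strictly positive away from the origin, so the global minima of nearby potentials stay near this orbit. By the implicit function theorem they again form a single orbit, which varies continuously with the couplings. For $\delta_0=\pi/2$ the argument applies within the $Z_2'$-symmetric potentials. Since $c_1^q=|p_u\cdot p_d|$ and $c_1^l=|p_e\cdot p_\nu|$, this vacuum gives the chosen values of $\theta_1^q$ and $\theta_1^l$.

The masses and the other four angles can then be set freely. Take a charged sector with desired Yukawa eigenvalues $0<y_1<y_2<y_3$ and angle $\vartheta$. Choose $h_f=h\mathbf 1$ with $h>y_3$, and put $\xi_i=y_i/\sqrt{h^2-y_i^2}$. By Eq. (5), the required $K_f$ follows from

$$
B_f=R_{23}(\vartheta)\,{\rm diag}(\xi_1,\xi_2,\xi_3)\,R_{23}(\vartheta')^T
$$

in the frame $(o_f,p_f,n)$, for any $\vartheta'$. This matrix is of the form allowed by Eq. (4) exactly when its first two diagonal entries agree:

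$$
\xi_2\cos\vartheta\cos\vartheta'+\xi_3\sin\vartheta\sin\vartheta'=\xi_1.\tag{14}
$$

As a function of $\vartheta'$, the left side is a sinusoid of amplitude at least $\xi_2>\xi_1$. A solution always exists.

For neutrinos take $h_\nu\propto\mathbf 1$, $k_LS_1=M_L\mathbf 1$ and $a'_\nu=0$. Any nonzero masses and any $\vartheta_\nu$ determine a target matrix $W$ that commutes with $R_\nu$. In the same frame, Eq. (6) gives

$$
W_{pp}-W_{oo}=-\frac{b_\nu'^2\varphi_u^2}{M_L},\qquad
W_{pn}=-\frac{a_\nu b_\nu\sigma_u\,(p_\nu\cdot\varphi_u)}{M_L}.\tag{15}
$$

These are solved by $b'_\nu$, the sign of $M_L$, and $a_\nu b_\nu$. The two entries of $k_R$ then adjust $W_{oo}$ and $W_{nn}$. The model therefore reproduces the observed masses and mixing angles, although it does not explain their hierarchies.

## Limits of texture zero models

One may ask whether Abelian symmetries could replace $O(2)$. By a texture model we mean

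$$
Y_u=\sum_kx_k\Gamma_k,
$$

where the $x_k$ are independent real couplings and each $\Gamma_k$ is a fixed complex matrix with one nonzero entry. The matrix $Y_d$ has the same form, with its own couplings. This class contains the nine-link textures at fixed phase [7]. At fixed VEVs it also contains every multi-Higgs model with real couplings and diagonal family symmetries, including the Lagrangian of Ref. [4].

We now prove that *in no texture model is $\sin^2\delta^q_{\rm KM}$ constant on a neighborhood of a point that fits the quark data.* The lepton couplings can be held fixed while the quark couplings vary, so such a model cannot enforce the sum rule either.

Fix $Y_d$, with left eigenvectors $d_j$, and let $x^0$ be the point in question. Define the real polynomials

$$
\Pi(\lambda,x)=\det(\lambda-\mathcal H_u),\qquad G_j(\lambda,x)=d_j^\dagger\,{\rm adj}(\lambda-\mathcal H_u)\,d_j.
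$$

Near $x^0$ the roots $\lambda_i(x)$ of $\Pi$ are simple, and $|V_{ij}|^2=G_j(\lambda_i,x)/\partial_\lambda\Pi(\lambda_i,x)$.

Let $J=c_1s_1^2c_2s_2c_3s_3\sin\delta$ be the Jarlskog invariant. The quantity $\Omega=J^2/|V_{11}V_{21}V_{31}|^2$ is a rational function of $x$, regular and nonzero at $x^0$. Indeed its denominator is symmetric in the roots, while $-4J^2$ is $(\det[\mathcal H_u,\mathcal H_d])^2$ divided by the two discriminants [16]. Equation (1) gives

$$
\sin^2\delta_{\rm KM}=\Omega\,(\rho_1+\rho_1^{-1})^2,\qquad
\rho_i\equiv\left|\frac{V_{i3}}{V_{i2}}\right|,\qquad
(\rho_i+\rho_i^{-1})^2=\frac{(G_2+G_3)^2}{G_2G_3}\bigg|_{\lambda=\lambda_i}.\tag{16}
$$

Suppose that $\sin^2\delta_{\rm KM}$ equals a constant $C$ near $x^0$. Clearing the denominator of $\Omega$ in $\Omega(G_2+G_3)^2-CG_2G_3$ gives a polynomial $\mathcal F(\lambda,x)$ that vanishes at $\lambda=\lambda_1(x)$. Let $\Pi_1$ be the irreducible factor of $\Pi$, monic in $\lambda$, that has the root $\lambda_1$. The resultant of $\Pi_1$ and $\mathcal F$ vanishes on an open set, and hence identically. Therefore $\Pi_1$ divides $\mathcal F$.

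If $\Pi_1$ had a second root $\lambda_i$, Eq. (16) would give $\rho_i=\rho_1^{\pm1}$ at $x^0$. The measured values are $\rho_1\simeq0.017$, $\rho_2\simeq0.043$ and $\rho_3^{-1}\simeq0.041$ [11], so this is impossible. Thus $\Pi_1$ is linear, and $\lambda_1$ is a polynomial in $x$. It is an eigenvalue of $\mathcal H_u$ for all real $x$, so $0\le\lambda_1\le{\rm Tr}\,\mathcal H_u$. It is therefore a nonzero positive semidefinite quadratic form.

Call a coupling $x_k$ active if $\lambda_1$ does not vanish on the $x_k$ axis. At least one coupling is active, and on its axis $\lambda_1={\rm Tr}\,\mathcal H_u$.

On the plane spanned by two couplings in the same row or column, $Y_u$ has rank at most one. There $\lambda_1(\lambda_1-{\rm Tr}\,\mathcal H_u)=0$, and one of these two polynomial factors must vanish identically. So if one of the two couplings is active, the other is too. The active and inactive couplings consequently occupy disjoint rows and columns.

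A positive semidefinite form that vanishes on a coordinate axis does not depend on that coordinate. Hence $\lambda_1$ depends only on the active couplings. When the others are set to zero, the positive semidefinite form ${\rm Tr}\,\mathcal H_u-\lambda_1$ vanishes on every remaining axis, and so it vanishes identically.

The active block thus has rank one, with squared singular value $\lambda_1$. Since $\det Y_u(x^0)\neq0$, its rows are independent, so it has only one row. This means that $u_L$ is one of the weak basis vectors.

The same argument applies to the down sector. The ratios $|V_{3j}/V_{2j}|$ are $0.038$, $0.042$ and $1/0.042$. The first differs from $0.042$ by a factor close to $\sin\gamma/\sin\alpha=0.92\pm0.02$, so a second root is again excluded. Then $d_L$ is also a weak basis vector, and $|V_{ud}|$ is $0$ or $1$. This contradicts the data and completes the proof.

The proof also shows that *no texture model gives $\alpha=\pi/2$ on an open set*, for any distinct nonzero masses and $J\ne0$. In place of Eq. (16) we use

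$$
\sin^2\alpha=\frac{J^2}{\prod_i|V_{i1}V_{i3}|^2}\,|V_{21}V_{23}|^2.
$$

Replacing $\lambda_2$ by another root replaces $\alpha$ by another angle of the same triangle, which cannot also be a right angle. Since $\alpha$ is an angle of the $ut$ triangle as well, the down sector works in the same way. Hence $c_L$ and $s_L$ are weak basis vectors, and $|V_{cs}|$ is $0$ or $1$, contradicting $J\neq0$.

The corrections found in Ref. [7] therefore cannot be removed by any other choice of zeros and phases. Our model escapes the argument because $O(2)$ correlates the entries of $X_f$. Its characteristic polynomials factorize although $o_u$ and $o_d$ are neither parallel nor orthogonal.

## Radiative corrections

Equation (10) holds at the heavy scale $\Lambda$. Below it, the only terms in the one-loop SM equations [17] that change the mixing matrices are

$$
dY_d=-TY_d\quad\Big(T=\tfrac{3}{32\pi^2}\mathcal H_u\,d\ln\mu\Big),\qquad
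dm_\nu=-Tm_\nu-m_\nu T^T\quad\Big(T=\tfrac{3}{32\pi^2}\mathcal H_e\,d\ln\mu\Big),
$$

and the first equation with $u\leftrightarrow d$. The stability of $\alpha$ under this running is known [18]. Here we need the shift of $\delta_{\rm KM}$ in both sectors.

Drop a multiple of the identity from $T$. In the basis labeling the rows of Eq. (1), it then has the form

$$
T=\tau_p\,pp^T+\tau_n\,nn^T+\tau_\times(pn^T+np^T),\qquad p=(0,c_2,s_2)^T,\quad n=(0,-s_2,c_2)^T.
$$

The elements of $\hat T=V^\dagger TV$ that we need are

$$
\hat T_{21}=s_1(\tau_pc_1c_3+\tau_\times s_3e^{-i\delta}),\quad
\hat T_{31}=s_1(\tau_pc_1s_3-\tau_\times c_3e^{-i\delta}),\quad
{\rm Im}\,\hat T_{32}=\tau_\times c_1\sin\delta.\tag{17}
$$

First-order perturbation theory gives $V\to V(1+A)$, with $A$ anti-Hermitian and

$$
A_{ij}=r_{ij}\,{\rm Re}\,\hat T_{ij}+i\,r'_{ij}\,{\rm Im}\,\hat T_{ij}.
$$

For quarks, $r_{ij}=r'_{ij}=(m_i^2+m_j^2)/(m_i^2-m_j^2)$. For neutrinos, $r_{ij}=1/r'_{ij}=(m_i+m_j)/(m_i-m_j)$, where the $m_i$ are the real, signed eigenvalues of $m_\nu$.

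Varying Eq. (2) gives

$$
\Delta\delta={\rm Im}\left[\frac{c_1}{s_1}\Big(\frac{A_{21}}{c_3}+\frac{A_{31}}{s_3}\Big)-\frac{1+c_1^2}{s_1c_1}(c_3A_{21}+s_3A_{31})-\frac{A_{32}}{s_3c_3}-\frac{2\cot2\theta_2}{s_1}e^{i\delta}(s_3A_{21}-c_3A_{31})\right].\tag{18}
$$

Inserting Eq. (17), we obtain

$$
\begin{aligned}
\frac{\Delta\delta}{\sin\delta}={}&\tau_\times\left[\frac{c_1}{s_3c_3}\left(c_3^2r'_{31}-s_3^2r'_{21}-r'_{32}\right)+\frac{1+c_1^2}{c_1}s_3c_3\,(r'_{21}-r'_{31})\right]\\
&-2\cot2\theta_2\Big\{\tau_pc_1s_3c_3(r_{21}-r_{31})+\tau_\times\cos\delta\left[s_3^2(r_{21}-r'_{21})+c_3^2(r_{31}-r'_{31})\right]\Big\}.
\end{aligned}\tag{19}
$$

For quarks we take $(s_1,s_2,s_3)=(0.225,0.0386,0.0163)$, $m_s/m_b=0.0186$ and $m_d/m_s=0.05$. Then

$$
\Delta\delta^q_{\rm KM}\simeq-\frac{2c_1}{s_3}\Big(s_3^2+\frac{m_s^2}{m_b^2}\Big)\tau_\times-\frac{2c_1s_3}{s_2}\frac{m_d^2}{m_s^2}\,\tau_p
\simeq-0.073\,\tau_\times-0.002\,\tau_p.\tag{20}
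$$

The top quark and the tau lepton dominate the running. They give $\tau_\times=s_2c_2\epsilon_f$ and $\tau_p=s_2^2\epsilon_f$, with $\epsilon_f=\frac{3}{32\pi^2}\int y_f^2\,d\ln\mu$. For $\Lambda\le10^{14}$ GeV we have $\epsilon_t<0.26$ and $\epsilon_\tau<3\times10^{-5}$. Allowing for the growth of $s_2$, $s_3$ and $m_s/m_b$ by the factor $e^{\epsilon_t}$, we find $|\Delta\delta^q_{\rm KM}|<0.06^\circ$.

For leptons, take $|m_i|\le0.08$ eV in either ordering. Then $|r_{21}|$ and $|r'_{21}|$ are below $350$, and the other ratios are below $11$. With $c_1=0.825$, $s_3=0.265$, $|\cot2\theta_2|\le0.25$ and $|\cos\delta|\le0.1$, Eq. (19) gives $|\Delta\delta^l_{\rm KM}|<85\,\epsilon_\tau<0.15^\circ$. One-loop running therefore changes the sum by at most about $0.2^\circ$.

There are also threshold corrections at $\Lambda$. They are finite, since the symmetries allow no counterterm that violates Eq. (10). We have not computed them and give only their power counting.

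Multiplying all singlet Yukawa couplings by $\zeta$ and all singlet VEVs by $1/\zeta$ leaves Eqs. (5) and (6) unchanged. It reduces the singlet loops by $\zeta^2$, up to logarithms. Family gauge loops vanish with the gauge coupling. Higgs loops are of order $h_f^2/16\pi^2$, and only $h_u$ has to be large. Its one-loop effect on $Y_d$ is a real matrix $T$ commuting with $R_u$, so Eq. (20) gives the estimate $0.07\,h_u^2/16\pi^2\sim0.03^\circ$.

## Leptonic Dirac phase and neutrinoless double beta decay

Evaluating Eq. (2) in the PDG convention gives

$$
\delta_{\rm KM}=\arg\left[s_{12}^2e^{i\delta_{\rm PDG}}-c_{12}^2s_{13}^2e^{-i\delta_{\rm PDG}}-s_{13}\sin2\theta_{12}\cot2\theta_{23}\right].\tag{21}
$$

For $\eta=-1$ this puts $\delta^l_{\rm PDG}$ near $90^\circ$, outside the $3\sigma$ range in both orderings. The data thus select $\eta=+1$. The sum rule then becomes

$$
(s_{12}^2-c_{12}^2s_{13}^2)\cos\delta^l_{\rm PDG}+(s_{12}^2+c_{12}^2s_{13}^2)\cot\delta^q_{\rm KM}\,\sin\delta^l_{\rm PDG}=s_{13}\sin2\theta_{12}\cot2\theta_{23},\tag{22}
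$$

with $\sin\delta^l_{\rm PDG}<0$. The angles here are the leptonic ones. Numerically,

$$
\delta^l_{\rm PDG}\simeq270^\circ+27.4^\circ\cot2\theta_{23}+1.11\,(90^\circ-\delta^q_{\rm KM}).\tag{23}
$$

With exact $Z_2'$ this gives $271.1^\circ$ at the NO best-fit angles, and $265.5^\circ$ to $273.3^\circ$ over the $3\sigma$ range of $\theta_{23}$. With soft breaking and the UTfit value of $\delta^q_{\rm KM}$, these numbers move up by $(2.7\pm1.6)^\circ$.

The prediction is within $1\sigma$ of the IO result $(287^{+22}_{-26})^\circ$. For NO, which the fits favor, it lies inside the $3\sigma$ range but well above the best fit $(207^{+24}_{-38})^\circ$ [13]. Another recent analysis disfavors maximal CP violation in NO by more than $1.9\sigma$ [19].

The Majorana phases are fixed as well. The first row of $V_l$ is $o_e^TO_\nu$, which is real, and $m_\nu$ has real eigenvalues. This was found for a maximal phase in Ref. [8], and here it holds for every $\delta_{sp}$. The effective mass for neutrinoless double beta decay is

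$$
m_{ee}=\big|\,0.681\,|m_1|\pm0.297\,|m_2|\pm0.0224\,|m_3|\,\big|,\tag{24}
$$

with independent signs. When the lightest neutrino mass is negligible, $m_{ee}$ is $1.4$ or $3.7$ meV for NO, and $19$ or $49$ meV for IO.

Within the region considered, a deviation of $\delta^q_{\rm KM}$ from $90^\circ$ would measure the soft breaking of $Z_2'$, whereas a violation of Eq. (22) could not be absorbed by any tree-level coupling. LHCb and Belle II, together with DUNE and Hyper-Kamiokande, can test this relation.
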